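\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,indentfirst,geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\ev}{ev}
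\DeclareMathOperator{\supp}{supp}

\title{A generalized uniqueness theorem for arbitrary \'etale groupoids, with applications to ultragraph and inverse semigroup algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A representation of an ultragraph C*-algebra is faithful as soon as it is faithful on the abelian core, which is the commutant of the diagonal. We prove that the commutant of the diagonal has this property in the reduced C*-algebra of every \'etale groupoid with locally compact Hausdorff unit space, and more generally of every Fell bundle over such a groupoid. The groupoid need not be Hausdorff, amenable or second countable, and the conclusion is injectivity itself rather than injectivity modulo the singular ideal. For larger completions, we show that an ideal which misses the commutant lies in the kernel of the regular representation. As a consequence, if the diagonal of a reduced twisted groupoid C*-algebra is maximal abelian, then it meets every nonzero ideal, the singular ideal vanishes, and simplicity is equivalent to minimality.
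\end{abstract}

{\bf Keywords:} Uniqueness theorems, abelian core, non-Hausdorff groupoids, Fell bundles, singular ideal, ultragraphs.

{\bf MSC2020:} 46L05, 46L55, 22A22, 20M18.

\tableofcontents

\section{Introduction}

A generalized uniqueness theorem reduces the faithfulness of a representation to its faithfulness on a canonical subalgebra, with no condition on cycles or gauge actions. Nagy and Reznikoff proved such a theorem for graph C*-algebras and named the subalgebra the abelian core \cite{NR}. De Castro, Gon\c{c}alves and van Wyk realized every ultragraph C*-algebra as a groupoid C*-algebra and deduced the corresponding theorem for ultragraphs \cite[Theorem~6.11]{CGW}. Versions for labelled spaces and generalized Boolean dynamical systems followed \cite{BCGW,Kang}. The C*-algebraic statements are instances of a theorem of Brown, Nagy, Reznikoff, Sims and Williams \cite[Theorem~3.1]{BNRSW}, extended to twists by Armstrong \cite{Arm}: for a second countable \emph{Hausdorff} \'etale groupoid $G$, every nonzero ideal of $C^*_r(G)$ meets the C*-algebra of the interior $\Iso(G)^\circ$ of the isotropy.

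Once a group is allowed to act self-similarly on a graph or an ultragraph \cite{EP,LR}, the groupoid is often not Hausdorff. Without the Hausdorff assumption the theorem of \cite{BNRSW} is false \cite{Exel11}. The obstruction is the singular ideal \cite{CEPSS,KM}, and the uniqueness theorems available in this setting hold modulo that ideal. Christensen and Neshveyev show that if $G$ is covered by countably many open bisections, and an open subgroupoid $H$ contains the isotropy groups of a dense set of units, then an ideal which misses $C^*_r(H)$ is contained in the singular ideal \cite[Theorem~4.7]{CN}. Starling refines this and applies it to inverse semigroups and left cancellative categories \cite{Starling}. The ideal intersection property for the quotient by the singular ideal is studied in \cite{KKLRU}, and criteria for the singular ideal to vanish are given in \cite{BGHL,Hume1,Hume2}. These results do not provide a subalgebra that detects the ideals lying inside the singular ideal.

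In this paper we show that the theorem holds in full generality if one starts from a different description of the core. For an ultragraph, the abelian core is also the commutant of the diagonal; see \cite[Corollary~6.14]{CGW} for Leavitt path algebras, and \cite[Proposition~6.8]{CGW} together with \cite[Corollary~5.4]{CRST} for C*-algebras. We take this as the definition. Our main result, Theorem~\ref{thm:main}, says that \emph{for every Fell bundle $\A$ over every \'etale groupoid $G$, a $*$-homomorphism defined on $C^*_r(G,\A)$ is injective if and only if it is injective on the commutant of $C_0(G^{(0)})$}. In particular, every nonzero ideal of $C^*_r(G)$, singular or not, contains a nonzero function supported on the isotropy. The elements we find have a special form, which in the Hausdorff case gives back the theorems of \cite{Arm,BNRSW}. The theorem also applies to any larger completion, such as the full one, where an ideal that misses the commutant must lie in the kernel of the regular representation.

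Commutants have long been used to detect ideals, in ring theory (see for instance \cite{CGS,OS}) and for crossed products by $\mathbb{Z}$ \cite{ST}. The usual ring-theoretic argument chooses an element of the ideal with as few terms as possible. This is not available here, because a closed ideal need not contain any compactly supported function. The C*-algebraic argument of \cite{BNRSW} compresses to a generic unit. This is not available either, because singular functions vanish over generic units.

We proceed in three steps. First, if an ideal $I$ misses the core, then certain maps of the form $d\mapsto\sum\beta_{ij}n_i^*dn_j$ are positive as soon as they are positive modulo $I$ (Proposition~\ref{prop:positivity}). Second, by duality this produces at each unit an operator valued measure on the space of subgroups of the isotropy group (Lemma~\ref{lem:measure}). Third, such a measure forces the canonical trace to vanish on the corresponding fibre of $I$ (Proposition~\ref{prop:group}). The last step combines F\o lner averaging with the boundary technique developed for C*-simplicity in \cite{BKKO,Haa,Ken} and used for twisted algebras in \cite{BK}. A decomposition of the trace over a space of subgroups also appears in Hume's work \cite{Hume2}. There it comes from a representation of a groupoid of cosets, whereas our measures need not be equivariant under conjugation.

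Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:core} we define the core and prove the positivity statement. Section~\ref{sec:groups} concerns only discrete groups and can be read independently of Section~\ref{sec:core}. The two are combined in Section~\ref{sec:main} to prove the main theorem. In Section~\ref{sec:applications} we derive consequences for maximal abelian diagonals, ultragraphs and inverse semigroups, and give two examples that mark the limits of the theorem.

\section{Preliminaries}\label{sec:prelim}

Ideals of C*-algebras are closed and two-sided. We write $\BB(\KK)$ for the bounded operators on a Hilbert space $\KK$, whose inner product is linear in the first variable.

\subsection{\'Etale groupoids and Fell bundles}

An \emph{\'etale groupoid} is a topological groupoid $G$ whose unit space $X=G^{(0)}$ is locally compact and Hausdorff, and whose range and source maps $r,s$ are local homeomorphisms. We write $G_x=s^{-1}(x)$, $G_x^x=r^{-1}(x)\cap G_x$ and $\Iso(G)=\bigcup_xG_x^x$. An open bisection $U$ defines a homeomorphism $\theta_U=r\circ(s|_U)^{-1}$ from $s(U)$ onto $r(U)$. Its set of fixed points, denoted by $\Fix(U)$, is closed in $s(U)$.

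A \emph{Fell bundle} over $G$ is an upper semicontinuous Banach bundle $\A=(A_\gamma)_{\gamma\in G}$ with a continuous associative bilinear product $A_\gamma\times A_\eta\to A_{\gamma\eta}$ and a continuous conjugate-linear involution $A_\gamma\to A_{\gamma^{-1}}$. One requires that $(ab)^*=b^*a^*$, $\|ab\|\le\|a\|\|b\|$ and $\|a^*a\|=\|a\|^2$, and that $a^*a$ be positive in the C*-algebra $A_{s(\gamma)}$ for $a\in A_\gamma$. We assume neither saturation nor separability. See \cite{BE} and \cite[Section~7]{KM} for background.

For an open bisection $U$, let $C_c(U,\A)$ be the space of continuous compactly supported sections over $U$, extended by zero to $G$. Every element of a fibre over $U$ is a value of such a section. The linear span $\Cc(G,\A)$ of these spaces is a $*$-algebra, with
\[(ff')(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)f'(\beta),\qquad f^*(\gamma)=f(\gamma^{-1})^*.\]
For $x\in X$, left convolution gives a representation $\lambda_x$ on the Hilbert $A_x$-module $\bigoplus_{\gamma\in G_x}A_\gamma$. The reduced C*-algebra $C^*_r(G,\A)$ is the completion in the norm $\sup_x\|\lambda_x(f)\|$. The trivial line bundle gives $C^*_r(G)$, and a twist gives a Fell line bundle.

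From now on, \emph{$B$ is the completion of $\Cc(G,\A)$ in any C*-norm that dominates the reduced norm}, and $\lambda:B\to C^*_r(G,\A)$ is the quotient map. For an open subgroupoid $H$, we let $B(H)$ be the closure of $\Cc(H,\A|_H)$ in $B$.

Compressing $\lambda_x$ to the summand $A_x$ shows that $f\mapsto f(x)$ extends to a positive contraction $\ev_x:B\to A_x$. The matrix coefficients of $\lambda_x(b)$ on a dense submodule are the elements $\ev_x(f^*bf')$, with $f,f'\in\Cc(G,\A)$. Hence, for an ideal $I$ of $B$,
\begin{equation}\label{eq:kernel}
\ev_x(I)=0\ \text{ for all }x\in X\quad\Longrightarrow\quad I\subseteq\ker\lambda.
\end{equation}

\subsection{The diagonal and the bidual}

A function $d\in C_b(X)$ acts on sections by $(df)(\gamma)=d(r(\gamma))f(\gamma)$ and $(fd)(\gamma)=f(\gamma)d(s(\gamma))$. If $d'=(\|d\|^2-|d|^2)^{1/2}$, then $(df)^*(df)+(d'f)^*(d'f)=\|d\|^2f^*f$, so $d$ defines a multiplier of $B$. We also write $d$ for its image in $B^{**}$.

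Call $Y\subseteq X$ \emph{constructible} if it lies in the Boolean algebra generated by the open sets. Let $p_Y\in B^{**}$ be the corresponding spectral projection of the nondegenerate representation $C_0(X)\to B^{**}$. For $O$ open, $p_O$ is the supremum of the functions $d\in C_c(O)$ with $0\le d\le1$. For $n\in C_c(U,\A)$ and $Y$ constructible, we have
\begin{equation}\label{eq:cov}
np_Y=p_{\theta_U(Y\cap s(U))}\,n.
\end{equation}
Indeed, $n=np_{s(U)}=p_{r(U)}n$, and $nd=(d\circ\theta_U^{-1})n$ for $d\in C_c(s(U))$. This gives \eqref{eq:cov} for open sets, and the identity passes to intersections and complements.

Let $\ZZ$ be the commutant of $C_0(X)$ in $B^{**}$. Its elements commute with $C_b(X)$ and with every $p_Y$.

\begin{lemma}\label{lem:average}
There is a positive linear contraction $\EE:B\to\ZZ$ such that $\EE(n)=np_{\Fix(U)}$ for all $n\in C_c(U,\A)$. It fixes $B\cap\ZZ$ pointwise and maps each ideal of $B$ into its weak* closure.
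\end{lemma}

\begin{proof}
Let $\EE(b)$ be the weak* average of the elements $vbv^*$ with respect to an invariant mean on the abelian group of unitaries $v\in C_b(X)$. Only the formula for $\EE(n)$ needs proof.

For $d\in C_b(X)$ we have $dn-nd=nd'$ for some $d'\in C_c(s(U))$ vanishing on $\Fix(U)$. Thus $np_{\Fix(U)}\in\ZZ$, and so $\EE(n)p_{\Fix(U)}=np_{\Fix(U)}$. The set $s(U)\setminus\Fix(U)$ is a union of open sets $O$ with $\theta_U(O)\cap O=\emptyset$. For these, $p_Onp_O=0$, and hence $\EE(n)p_O=p_O\EE(n)p_O=0$. Since $\EE(n)=\EE(n)p_{s(U)}$, the formula follows.
\end{proof}

\subsection{Discrete groups}\label{sub:groups}

Let $\Gamma$ be a discrete group with identity $e$, and let $c$ be a normalized $\mathbb{T}$-valued $2$-cocycle on $\Gamma$. The algebra $C^*_r(\Gamma,c)\subseteq\BB(\ell^2\Gamma)$ is generated by the unitaries $u_g\delta_h=c(g,h)\delta_{gh}$. The vector $\delta_e$ defines a faithful trace $\tau$. For each subgroup $L$ there is a conditional expectation $P_L$ onto $C^*(u_g:g\in L)$ with $P_L(u_g)=0$ for $g\notin L$.

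We denote by $\Sub(\Gamma)\subseteq\{0,1\}^\Gamma$ the compact space of subgroups of $\Gamma$, and we put $S_g=\{\Lambda\in\Sub(\Gamma):g\in\Lambda\}$. An \emph{operator measure} on $\Sub(\Gamma)$ is a finitely additive map $\nu$ from its clopen subsets to the positive operators on a Hilbert space, with $\nu(\Sub(\Gamma))=1$. We extend $\nu$ linearly to locally constant functions. If $w$ is a real locally constant function and $\zeta,\zeta'$ are unit vectors, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\langle\nu(w)\zeta',\zeta\rangle|^2\le\langle\nu(w^2)\zeta,\zeta\rangle.
\end{equation}

The Furstenberg boundary $\partial_F\Gamma$ is a nonempty compact Hausdorff $\Gamma$-space with the following properties; see \cite[Sections~2 and~3]{BKKO}.
\begin{enumerate}[(F1)]
\item The weak* closure of the orbit of any probability measure contains a point mass.
\item The stabilizer of each point is amenable.
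\item The set of fixed points of each $g\in\Gamma$ is open.
\end{enumerate}
The last property is Frol\'ik's theorem, applied to the extremally disconnected space $\partial_F\Gamma$.

\section{The core and positivity modulo an ideal}\label{sec:core}

In this section we define the core and single out the elements of it that will detect ideals. We then show that an ideal containing none of them cannot affect the positivity of certain maps defined on the diagonal.

\begin{definition}\label{def:core}
The \emph{core} of $B$ is the C*-subalgebra
\[\Core(B)=\{b\in B: db=bd\text{ for all }d\in C_0(X)\}.\]
An element $b\in B$ is \emph{isotropic} if there are an open subgroupoid $H\subseteq G$ and a relatively closed set $Z\subseteq H^{(0)}$ such that
\[H\cap s^{-1}(Z)\subseteq\Iso(G),\qquad b\in B(H),\qquad b=bp_Z.\]
\end{definition}

The set $Z$ is allowed to have empty interior. This is what lets isotropic elements belong to the singular ideal.

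\begin{lemma}\label{lem:isotropic}
Every isotropic element belongs to $\Core(B)$.
\end{lemma}

\begin{proof}
If $n\in C_c(U,\A)$ with $U\subseteq H$, then $Z\cap s(U)\subseteq\Fix(U)$, so $np_Z=np_{\Fix(U)}p_Z\in\ZZ$. Therefore $B(H)p_Z\subseteq\ZZ$.
\end{proof}

For the rest of the section, fix open bisections $U_1,\dots,U_m$, sections $n_i\in C_c(U_i,\A)$, and an open set $W\subseteq\bigcap_ir(U_i)$.

\begin{proposition}\label{prop:positivity}
Let $I$ be an ideal of $B$ containing no nonzero isotropic element. Let $(\beta_{ij})$ be a Hermitian $m\times m$ matrix, and put
\[T(d)=\sum_{i,j}\beta_{ij}\,n_i^*dn_j,\qquad d\in C_c(W).\]
If the image of $T(d)$ in $B/I$ is positive for every $d\in C_c(W)_+$, then $T(d)$ is positive in $B$ for every $d\in C_c(W)_+$.
\end{proposition}

\begin{proof}
Let $W_0$ be the union of the open sets $O\subseteq W$ such that $T(C_c(O)_+)\subseteq B_+$. By partitions of unity, $T(C_c(W_0)_+)\subseteq B_+$. Suppose that $W_0\ne W$.

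Let $\sigma_i$ be the restriction of $\theta_{U_i}^{-1}$ to $W$. Among the points of $W\setminus W_0$, choose $y$ so that the set $\{\sigma_1(y),\dots,\sigma_m(y)\}$ has as many elements as possible. Write $i\sim j$ if $\sigma_i(y)=\sigma_j(y)$. Choose an open neighbourhood $O\subseteq W$ of $y$ such that $\sigma_i(O)\cap\sigma_j(O)=\emptyset$ whenever $i\not\sim j$, and put
\[Z=\{z\in O:\sigma_i(z)=\sigma_j(z)\text{ whenever }i\sim j\}.\]
This set is closed in $O$. A point of $O\setminus Z$ has strictly more distinct images than $y$, so
\begin{equation}\label{eq:offZ}
O\setminus Z\subseteq W_0.
\end{equation}

Let $Z'=\bigcup_i\sigma_i(Z)$. Suppose that $\sigma_i(z)=\sigma_j(z')$ with $z\in O$ and $z'\in Z$. Then $i\sim j$, so $\sigma_i(z)=\sigma_i(z')$ and $z=z'$. It follows that
\begin{equation}\label{eq:Zprime}
Z'\cap\sigma_i(O)=\sigma_i(Z)\quad\text{for every }i,
\end{equation}
and that $q(\sigma_i(z))=z$ gives a well-defined map $q:Z'\to Z$.

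Let $H$ be the open subgroupoid generated by the bisections $U_i^{-1}OU_j$. The bisection $U_i^{-1}OU_j$ sends $\sigma_j(z)$ to $\sigma_i(z)$ for $z\in O$. By \eqref{eq:Zprime} and induction on the length of a product,
\begin{equation}\label{eq:q}
\gamma\in H,\ s(\gamma)\in Z'\quad\Longrightarrow\quad r(\gamma)\in Z'\ \text{ and }\ q(r(\gamma))=q(s(\gamma)).
\end{equation}

Now let $d\in C_c(O)_+$, and let $a\ge0$ be the negative part of the self-adjoint element $T(d)\in B(H)$. By hypothesis, $a\in I\cap B(H)$. From \eqref{eq:cov} and \eqref{eq:Zprime} we get $p_{Z'}n_i^*p_O=n_i^*p_Z$. Thus $p_{Z'}$ commutes with $T(d)$, and
\[(1-p_{Z'})T(d)=\sum_{i,j}\beta_{ij}\,n_i^*\,dp_{O\setminus Z}\,n_j.\]
The right side is a weak* limit of elements $T(dh)$ with $h\in C_c(O\setminus Z)_+$, which are positive by \eqref{eq:offZ}. Consequently $a=ap_{Z'}$.

Fix $i$ and $h\in C_c(\sigma_i(O))_+$. Let $H_i$ be the open subgroupoid of arrows in $H$ with source and range in $\sigma_i(O)$. The set $\sigma_i(Z)$ is closed in $H_i^{(0)}=\sigma_i(O)$, and $q$ is injective on it. By \eqref{eq:Zprime} and \eqref{eq:q}, every arrow of $H_i$ with source in $\sigma_i(Z)$ therefore belongs to $\Iso(G)$. Moreover, $hah\in B(H_i)$ and $hah=hah\,p_{\sigma_i(Z)}$. So $hah$ is an isotropic element of $I$, and hence is zero.

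Since $a\ge0$, we obtain $ah=0$ for all such $h$, and so $ap_{\sigma_i(O)}=0$ for all $i$. Thus $a=ap_{Z'}=0$, that is, $T(d)\ge0$. This shows that $O\subseteq W_0$, contrary to the choice of $y$.
\end{proof}

We will use the proposition in its dual form.

\begin{corollary}\label{cor:dual}
Let $I$ be an ideal of $B$ containing no nonzero isotropic element. Let $\varphi_0$ be a positive functional on $B$, let $d_0\in C_c(W)_+$, and let $\varepsilon>0$. Then there are positive functionals $\varphi_1,\dots,\varphi_k$ on $B$ that vanish on $I$, and functions $d_1,\dots,d_k\in C_c(W)_+$, such that
\[\Big|\varphi_0(n_i^*d_0n_j)-\sum_{l=1}^k\varphi_l(n_i^*d_ln_j)\Big|<\varepsilon\qquad\text{for all }i,j.\]
\end{corollary}

\begin{proof}
In the real vector space of Hermitian matrices, consider the closed convex cone generated by the matrices $(\varphi(n_i^*dn_j))_{i,j}$, where $\varphi$ is positive and vanishes on $I$, and $d\in C_c(W)_+$. Suppose that $(\varphi_0(n_i^*d_0n_j))_{i,j}$ lies outside this cone. Separation gives a Hermitian matrix $(\beta_{ij})$ for which $\varphi(T(d))\ge0$ for all such $\varphi$ and $d$, while $\varphi_0(T(d_0))<0$. This contradicts Proposition~\ref{prop:positivity}.
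\end{proof}

\section{Operator measures on the space of subgroups}\label{sec:groups}

In this section we attach a completely positive map on a twisted group C*-algebra to a suitable operator measure, and we show that its kernel contains no nonzero ideal. We use the notation of Subsection~\ref{sub:groups}.

\begin{definition}
An operator measure $\nu$ on $\Sub(\Gamma)$ with values in $\BB(\ell^2\Gamma)$ is \emph{compatible} if $\nu(E)$ commutes with $u_g$ whenever $E\subseteq S_g$.
\end{definition}

Fix a compatible operator measure $\nu$.

\begin{lemma}\label{lem:theta}
For every clopen $E\subseteq\Sub(\Gamma)$ there is a completely positive contraction $\Theta_E:C^*_r(\Gamma,c)\to\BB(\ell^2\Gamma)$ such that $\Theta_E(u_g)=\nu(E\cap S_g)u_g$ for all $g\in\Gamma$.
\end{lemma}

\begin{proof}
Given a finite set $F\subseteq\Gamma$, partition $E$ into nonempty clopen sets $E_1,\dots,E_k$ on each of which $\Lambda\cap F$ is constant. Let $L_j$ be the subgroup generated by this constant value on $E_j$. Every $\Lambda\in E_j$ contains $L_j$, so $\nu(E_j)$ commutes with the range of $P_{L_j}$. Hence
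\[b\longmapsto\sum_j\nu(E_j)P_{L_j}(b)\]
is a completely positive contraction. For $g\in F$ we have $E_j\subseteq S_g$ if $g\in L_j$, and $E_j\cap S_g=\emptyset$ otherwise. So this map sends $u_g$ to $\nu(E\cap S_g)u_g$. As $F$ increases, these maps converge pointwise in norm to the required map.
\end{proof}

We write $\Theta=\Theta_{\Sub(\Gamma)}$, so that $\Theta(u_g)=\nu(S_g)u_g$.

\begin{lemma}\label{lem:folner}
Let $K$ be an ideal of $C^*_r(\Gamma,c)$ with $\Theta(K)=0$, and let $M$ be an amenable subgroup of $\Gamma$. Then there is a state $\varphi$ on $C^*_r(\Gamma,c)$ such that $\varphi(K)=0$ and $\varphi(u_g)=0$ for all $g\in M\setminus\{e\}$.
\end{lemma}

\begin{proof}
Since $\Theta=\Theta_E+\Theta_{E^c}$ and $K$ is spanned by its positive elements, every $\Theta_E$ vanishes on $K$.

Let $F\subseteq M$ be finite and nonempty. For $h\in\Gamma$, define a locally constant function by $N_h(\Lambda)=|F\cap\Lambda h|$. Let $\mathcal{P}$ be the finite clopen partition of $\Sub(\Gamma)$ according to the value of $\Lambda\cap FF^{-1}$. If $h\in F$, then $N_h$ takes a constant value $N_h(E)\ge1$ on each $E\in\mathcal{P}$. Put
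\[\varphi_F(b)=\frac1{|F|}\sum_{E\in\mathcal{P}}\ \sum_{h,k\in F}\frac{\langle\Theta_E(u_hbu_k^*)\delta_k,\delta_h\rangle}{\sqrt{N_h(E)N_k(E)}}.\]
This functional vanishes on $K$, and it is positive because each $\Theta_E$ is completely positive.

Fix $g\in\Gamma$. We have $\Theta_E(u_hu_gu_k^*)\delta_k=\nu(E\cap S_{hgk^{-1}})u_h\delta_g$. A subgroup $\Lambda$ lies in $S_{hgk^{-1}}$ exactly when $k\in\Lambda hg$. There are $N_{hg}(\Lambda)$ such elements $k\in F$, and each satisfies $N_k(\Lambda)=N_{hg}(\Lambda)$. Summing over $k$ and $E$ therefore gives
\[\varphi_F(u_g)=\frac1{|F|}\sum_{h\in F}\langle\nu(q_h)u_h\delta_g,\delta_h\rangle,\qquad\text{where }q_h=\sqrt{N_{hg}/N_h}.\]
Taking $g=e$ shows that $\varphi_F$ is a state.

Suppose that $g\ne e$. Then $u_h\delta_g\perp\delta_h$, so we may replace $q_h$ by $q_h-1$ in the last formula. Writing $\nu_h(w)=\langle\nu(w)\delta_h,\delta_h\rangle$ and using \eqref{eq:CS}, we get
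\[|\varphi_F(u_g)|^2\le\frac1{|F|}\sum_{h\in F}\nu_h\big((q_h-1)^2\big).\]
Let $D=F\mathbin{\triangle}Fg^{-1}$. For $h\in F$ and $k\in D$, let $w_{h,k}=1_{S_{kh^{-1}}}/N_h$. Since $N_{hg}(\Lambda)=|Fg^{-1}\cap\Lambda h|$, we have
\[(q_h-1)^2\le|q_h^2-1|=\frac{|N_{hg}-N_h|}{N_h}\le\sum_{k\in D}w_{h,k}.\]
By compatibility, $\nu(w_{h,k})$ commutes with $u_{kh^{-1}}$, which sends $\delta_h$ to a unimodular multiple of $\delta_k$. Hence $\nu_h(w_{h,k})=\nu_k(w_{h,k})$. Also $\sum_{h\in F}w_{h,k}\le1$, because at $\Lambda$ this sum has $|F\cap\Lambda k|$ nonzero terms, each equal to $|F\cap\Lambda k|^{-1}$. We conclude that
\[|\varphi_F(u_g)|^2\le\frac1{|F|}\sum_{k\in D}\nu_k\Big(\sum_{h\in F}w_{h,k}\Big)\le\frac{|F\mathbin{\triangle}Fg^{-1}|}{|F|}.\]
Any weak* cluster point of the states $\varphi_F$ along a right F\o lner net for $M$ has the required properties.
\end{proof}

The Furstenberg boundary allows us to pass from amenable subgroups to the whole group.

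\begin{proposition}\label{prop:group}
Let $\nu$ be a compatible operator measure. If $K$ is an ideal of $C^*_r(\Gamma,c)$ with $\Theta(K)=0$, then $K=0$.
\end{proposition}

\begin{proof}
Fix $z\in\partial_F\Gamma$. Its stabilizer $M$ is amenable by (F2). Take the state $\varphi$ of Lemma~\ref{lem:folner} and extend it to a state on $\BB(\ell^2\Gamma)$. Represent $C(\partial_F\Gamma)$ on $\ell^2\Gamma$ by $f\delta_h=f(hz)\delta_h$, so that $u_g^*fu_g=f\circ g$. The restriction of $\varphi$ to $C(\partial_F\Gamma)$ is a probability measure $m$.

By (F1), there are a net $(g_i)$ and a point $z'$ such that $g_i(m+\delta_z)/2\to\delta_{z'}$. Since point masses are extreme, $g_im\to\delta_{z'}$ and $g_iz\to z'$. Let $\varphi'$ be a weak* cluster point of the states $\varphi(u_{g_i}^*\,\cdot\,u_{g_i})$. Then $\varphi'(K)=0$, and $\varphi'$ restricts to evaluation at $z'$ on $C(\partial_F\Gamma)$. In particular, $C(\partial_F\Gamma)$ lies in the multiplicative domain of $\varphi'$.

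Let $g\ne e$. From $fu_g=u_g(f\circ g)$ we get $f(z')\varphi'(u_g)=f(gz')\varphi'(u_g)$ for all $f$. So $\varphi'(u_g)=0$ if $gz'\ne z'$. If $gz'=z'$, then by (F3) the element $g$ eventually fixes $g_iz$. Thus $g_i^{-1}gg_i\in M\setminus\{e\}$ eventually, and again $\varphi'(u_g)=0$. Hence $\varphi'$ restricts to the faithful trace $\tau$ on $C^*_r(\Gamma,c)$, and $K=0$.
\end{proof}

\section{The generalized uniqueness theorem}\label{sec:main}

In this section we prove the main theorem. In view of \eqref{eq:kernel}, we work at one unit at a time.

Fix $x\in X$ and a pure state $\psi$ of $A_x$, with GNS triple $(\pi,\HH,\xi)$. Let $\Gamma=G_x^x$, with identity $e=x$. For $\gamma\in G_x$, put $\HH_\gamma=A_\gamma\otimes_\pi\HH$. Then $\rho=\lambda_x\otimes1$ represents $B$ on $\bigoplus_{\gamma\in G_x}\HH_\gamma$. We consider the subspace
\[\KK=\bigoplus_{g\in\Gamma}\HH_g.\]
For $g\in\Gamma$ and $a\in A_g$, let $L_a\in\BB(\KK)$ be given by $L_a(a'\otimes\eta)=aa'\otimes\eta$. Then $L_a^*=L_{a^*}$. For $f\in\Cc(G,\A)$, the compression of $\rho(f)$ to $\KK$ is the finite sum $\sum_{g\in\Gamma}L_{f(g)}$. If $n\in C_c(U,\A)$ and $g\in U\cap\Gamma$, then $\rho(n)$ leaves $\KK$ invariant and restricts to $L_{n(g)}$.

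\subsection{The operator measure at a unit}

\begin{lemma}\label{lem:measure}
Let $I$ be an ideal of $B$ containing no nonzero isotropic element. There are an operator measure $\mu$ on $\Sub(\Gamma)$ with values in $\BB(\KK)$ and a bounded linear map $\Phi:B\to\BB(\KK)$ such that:
\begin{enumerate}[\upshape(i)]
\item $\mu(E)$ commutes with $L_a$ whenever $a\in A_g$ and $E\subseteq S_g$;
\item $\Phi(I)=0$, and $\Phi(f)=\sum_{g\in\Gamma}\mu(S_g)L_{f(g)}$ for all $f\in\Cc(G,\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\NN$ be the span of the spaces $C_c(U,\A)$ for which $U$ meets $\Gamma$. It is a $*$-algebra, and its elements vanish on $G_x\setminus\Gamma$. For $f\in\NN$, put $\hat f=\sum_{g\in\Gamma}f(g)\otimes\xi$. These vectors form a dense subspace of $\KK$. If $d_0\in C_c(X)$ and $d_0(x)=1$, then
\[\psi(\ev_x(f'^*d_0f))=\langle\hat f,\hat f'\rangle\qquad(f,f'\in\NN).\]

Consider triples $\alpha=(F,W,\varepsilon)$, where $F\subseteq\NN$ is finite, $W$ is an open neighbourhood of $x$ and $\varepsilon>0$. They are directed by enlarging $F$ and shrinking $W$ and $\varepsilon$. Given $\alpha$, write the elements of $F$ as sums of sections over bisections that meet $\Gamma$. Apply Corollary~\ref{cor:dual} to these sections, to $\varphi_0=\psi\circ\ev_x$, and to a neighbourhood of $x$ contained in $W$ and in the ranges of these bisections. We obtain finitely many positive functionals $\varphi^\alpha_l$ vanishing on $I$ and functions $d^\alpha_l\in C_c(W)_+$ with
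\[\Big|\sum_l\varphi^\alpha_l(f'^*d^\alpha_lf)-\langle\hat f,\hat f'\rangle\Big|<\varepsilon\qquad(f,f'\in F).\]

Extend the functionals normally to $B^{**}$. For $z\in\ZZ$ and $f,f'\in\NN$, set
\[[z;f,f']_\alpha=\sum_l\varphi^\alpha_l(f'^*d^\alpha_lzf).\]
Since $z$ commutes with $d^\alpha_l$, we have $[z;f,f]_\alpha\ge0$ for $z\ge0$, and
\[|[z;f,f']_\alpha|^2\le\|z\|^2\,[1;f,f]_\alpha\,[1;f',f']_\alpha.\]
Also $[1;f,f']_\alpha\to\langle\hat f,\hat f'\rangle$. Taking limits along an ultrafilter that contains all tails of the directed set, we obtain a unital positive contraction $\Psi:\ZZ\to\BB(\KK)$ with
\[\langle\Psi(z)\hat f,\hat f'\rangle=\lim_\alpha\,[z;f,f']_\alpha.\]
It has the following properties.
\begin{enumerate}[(a)]
\item $\Psi(z)=0$ if $p_Wz=0$ for some open neighbourhood $W$ of $x$.
\item $\Psi(z)=0$ if $z$ belongs to the weak* closure of $I$.
\item If $n\in C_c(U,\A)$, $g\in U\cap\Gamma$, and $Y\subseteq\Fix(U)$ is constructible, then
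\[\Psi(np_Y)=\Psi(p_Y)L_{n(g)}=L_{n(g)}\Psi(p_Y).\]
\end{enumerate}
Properties (a) and (b) follow from the choice of $d^\alpha_l$ and $\varphi^\alpha_l$. For (c), note that $np_Y=p_Yn\in\ZZ$. Hence
\[[np_Y;f,f']_\alpha=[p_Y;nf,f']_\alpha=[p_Y;f,n^*f']_\alpha,\]
and it remains to use $\widehat{nf}=L_{n(g)}\hat f$ and $\widehat{n^*f'}=L_{n(g)}^*\hat f'$.

We now define $\mu$. Choose an open bisection $U_g\ni g$ for each $g\in\Gamma$, and define $\chi:X\to\{0,1\}^\Gamma$ by $\chi(y)=\{g\in\Gamma:y\in\Fix(U_g)\}$. For a clopen set $E\subseteq\{0,1\}^\Gamma$, the set $\chi^{-1}(E)$ is constructible, and we put
\[\mu(E)=\Psi(p_{\chi^{-1}(E)}).\]
Two open bisections containing $g$ agree over a neighbourhood of $x$. So $\Fix(U_e)$ is a neighbourhood of $x$, and for $g,h\in\Gamma$ the inclusion $\Fix(U_g)\cap\Fix(U_h)\subseteq\Fix(U_{gh^{-1}})$ holds near $x$. By (a), $\mu$ vanishes on the clopen sets
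\[\{S\subseteq\Gamma:e\notin S\}\quad\text{and}\quad\{S\subseteq\Gamma:g,h\in S,\ gh^{-1}\notin S\}.\]
These cover the complement of $\Sub(\Gamma)$. By compactness, $\mu$ vanishes on every clopen set disjoint from $\Sub(\Gamma)$. Every clopen subset of $\Sub(\Gamma)$ is the intersection of $\Sub(\Gamma)$ with a clopen subset of $\{0,1\}^\Gamma$, so $\mu$ descends to an operator measure on $\Sub(\Gamma)$.

If $E\subseteq S_g$, then $\mu(E)=\Psi(p_Y)$ for some constructible $Y\subseteq\Fix(U_g)$. Applying (c) to a section $n\in C_c(U_g,\A)$ with $n(g)=a$ proves (i).

For (ii), let $\Phi=\Psi\circ\EE$, with $\EE$ as in Lemma~\ref{lem:average}. By (b), $\Phi(I)=0$. It suffices to check the formula for $n\in C_c(U,\A)$. If $U\cap\Gamma=\{g\}$, then (c) and (a) give
\[\Phi(n)=\Psi(p_{\Fix(U)})L_{n(g)}=\mu(S_g)L_{n(g)}.\]
If $U\cap\Gamma=\emptyset$, let $C=\Fix(U)\cap s(\supp n)$, where the support is taken in $U$. This is a compact set not containing $x$, and $\EE(n)=np_C=p_Cn$. Hence $\Phi(n)=0$ by (a).
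\end{proof}

\subsection{Reduction to a twisted group C*-algebra}

Next we isolate the part of $\KK$ on which the bundle acts through a twisted regular representation. This is the familiar construction of the Mackey obstruction. For a line bundle, the group $\Delta$ below is all of $\Gamma$.

Let $\Delta$ be the set of $g\in\Gamma$ for which the representation of $A_x$ on $\HH_g$ is unitarily equivalent to $\pi$, and let $\KK_\Delta=\bigoplus_{g\in\Delta}\HH_g$.

\begin{lemma}\label{lem:mackey}
The set $\Delta$ is a subgroup of $\Gamma$. There are a normalized $2$-cocycle $c$ on $\Delta$, linear maps $\pi_g:A_g\to\BB(\HH)$ for $g\in\Delta$ with $\pi_e=\pi$, and a unitary identification $\KK_\Delta=\HH\otimes\ell^2\Delta$ such that:
\begin{enumerate}[\upshape(i)]
\item for $a\in A_g$, the operator $L_a$ restricts to $\pi_g(a)\otimes u_g$ on $\KK_\Delta$ if $g\in\Delta$, and $L_a\KK_\Delta\perp\KK_\Delta$ if $g\in\Gamma\setminus\Delta$;
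\item if $T\in\BB(\KK)$ commutes with $L_a$ for all $a\in A_x$, then $\KK_\Delta$ reduces $T$, and the restriction of $T$ has the form $1\otimes T_0$;
\item for each $g\in\Delta$ there is $a\in A_g$ with $\pi_g(a)\xi=\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in\Gamma$, the fibre $A_g$ is an imprimitivity bimodule between the ideals $\overline{\operatorname{span}}\,A_gA_g^*$ and $\overline{\operatorname{span}}\,A_g^*A_g$ of $A_x$. Induction by an imprimitivity bimodule preserves irreducibility \cite[Section~3.3]{RW}. So each $\HH_g$ is zero or irreducible for $A_x$.

For $g\in\Delta$, choose a unitary intertwiner $w_g:\HH_g\to\HH$, with $w_e(a\otimes\eta)=\pi(a)\eta$. Put $\pi_g(a)\eta=w_g(a\otimes\eta)$. For $g,h\in\Gamma$, multiplication gives an isometric intertwiner
\[m_{g,h}:A_g\otimes_{A_x}\HH_h\to\HH_{gh}.\]
When $h\in\Delta$, the unitary $1\otimes w_h$ identifies its domain with $\HH_g$. If $g,h\in\Delta$, it follows that $\HH_{gh}$ contains a copy of $\pi$, so $gh\in\Delta$. If $g\in\Delta$, then $m_{g^{-1},g}$ embeds $\HH_{g^{-1}}$ in $\HH_e$. Its range is nonzero, because $\pi(a^*a)\ne0$ for some $a\in A_g$. Thus $g^{-1}\in\Delta$.

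For $g,h\in\Delta$, Schur's lemma gives $c(g,h)\in\mathbb{T}$ with $w_{gh}m_{g,h}=c(g,h)w_g(1\otimes w_h)$. In other words,
\[w_{gh}L_a\zeta=c(g,h)\pi_g(a)w_h\zeta\qquad(a\in A_g,\ \zeta\in\HH_h).\]
In particular, $\pi_{gh}(aa')=c(g,h)\pi_g(a)\pi_h(a')$. The choice of $w_e$ gives $c(g,e)=c(e,g)=1$. Associativity gives the cocycle identity, since $\pi_g(A_g)\HH$ spans a dense subspace of $\HH$ for each $g\in\Delta$. Identifying $\zeta\in\HH_h$ with $w_h\zeta\otimes\delta_h$ yields the first half of (i). The second half holds because $g\Delta\cap\Delta=\emptyset$ for $g\notin\Delta$.

Statement (ii) holds because $\KK_\Delta$ is the $\pi$-isotypic subspace of $\KK$, on which $A_x$ acts as $\pi\otimes1$. For (iii), the vectors $a'\otimes\xi$ are dense in $\HH_g$, so $\pi_g(a')\xi\ne0$ for some $a'\in A_g$. Kadison's transitivity theorem gives $a''\in A_x$ with $\pi(a'')\pi_g(a')\xi=\xi$, and we take $a=a''a'$.
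\end{proof}

\subsection{The main theorem}

We can now combine the results above.

\begin{theorem}[Generalized uniqueness theorem]\label{thm:main}
Let $G$ be an \'etale groupoid with locally compact Hausdorff unit space, and let $\A$ be a Fell bundle over $G$. Let $B$ be the completion of $\Cc(G,\A)$ in any C*-norm dominating the reduced norm. Then every ideal of $B$ that is not contained in the kernel of $\lambda:B\to C^*_r(G,\A)$ contains a nonzero isotropic element, and so has nonzero intersection with $\Core(B)$.

In particular, the following are equivalent for a $*$-homomorphism $\phi$ from $C^*_r(G,\A)$ to a C*-algebra:
\begin{enumerate}
\item $\phi$ is injective;
\item $\phi$ is injective on $\Core(C^*_r(G,\A))$;
\item $\phi(b)\ne0$ for every nonzero isotropic element $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I$ be an ideal of $B$ containing no nonzero isotropic element. By \eqref{eq:kernel}, it is enough to show that $\psi(\ev_x(I))=0$ for every $x\in X$ and every pure state $\psi$ of $A_x$. Fix $x$ and $\psi$, and keep the notation of Lemmas~\ref{lem:measure} and~\ref{lem:mackey}.

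Let $V:\ell^2\Delta\to\KK_\Delta$ be the isometry $V\zeta=\xi\otimes\zeta$, and put $R(b)=V^*\rho(b)V$. By Lemma~\ref{lem:mackey}(i),
\[R(f)=\sum_{g\in\Delta}\langle\pi_g(f(g))\xi,\xi\rangle\,u_g\qquad(f\in\Cc(G,\A)).\]
Thus $R$ maps $B$ into $C^*_r(\Delta,c)$, and $\tau\circ R=\psi\circ\ev_x$.

Given $g\in\Delta$, take $a$ as in Lemma~\ref{lem:mackey}(iii), and take a section $n$ over a bisection containing $g$ with $n(g)=a$. Then $\rho(n)V=Vu_g$, so $R(bn)=R(b)u_g$ for all $b\in B$. Since $R$ preserves adjoints, the closure $K$ of $R(I)$ is an ideal of $C^*_r(\Delta,c)$.

For a clopen set $E\subseteq\Sub(\Delta)$, let $\widetilde E=\{\Lambda\in\Sub(\Gamma):\Lambda\cap\Delta\in E\}$, which is clopen. Lemma~\ref{lem:measure}(i) with $g=e$ shows that every value of $\mu$ commutes with $L_a$ for $a\in A_x$. By Lemma~\ref{lem:mackey}(ii), $\KK_\Delta$ reduces all these values, and
\[\mu(\widetilde E)|_{\KK_\Delta}=1\otimes\nu(E)\]
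for an operator measure $\nu$ on $\Sub(\Delta)$. Suppose that $g\in\Delta$ and that every member of $E$ contains $g$. Then $1\otimes\nu(E)$ commutes with $\pi_g(a)\otimes u_g$ for all $a\in A_g$, and $\pi_g\ne0$. So $\nu(E)$ commutes with $u_g$, that is, $\nu$ is compatible.

Let $\Theta$ be the map on $C^*_r(\Delta,c)$ associated with $\nu$. In the formula of Lemma~\ref{lem:measure}(ii), the terms with $g\notin\Delta$ vanish after compression to $\KK_\Delta$. Therefore
\[V^*\Phi(f)V=\sum_{g\in\Delta}\langle\pi_g(f(g))\xi,\xi\rangle\,\Theta(u_g)=\Theta(R(f))\qquad(f\in\Cc(G,\A)).\]
By continuity, $\Theta(R(b))=V^*\Phi(b)V$ for all $b\in B$. Since $\Phi(I)=0$, we get $\Theta(K)=0$, and Proposition~\ref{prop:group} gives $K=0$. Hence $\psi(\ev_x(I))=\tau(R(I))=0$.

This proves that $I\subseteq\ker\lambda$. The remaining assertions follow from Lemma~\ref{lem:isotropic}, taking $B=C^*_r(G,\A)$ and $I=\ker\phi$ for the equivalence.
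\end{proof}

\section{Abelian cores and applications}\label{sec:applications}

In this section we specialize Theorem~\ref{thm:main} to twisted groupoid C*-algebras, and then to combinatorial algebras.

\subsection{Twisted groupoid C*-algebras}

Let $\LL$ be the Fell line bundle of a twist over $G$. Then $C_0(X)\subseteq C^*_r(G,\LL)$. Taking matrix coefficients of the representations $\lambda_x$, we regard each $b\in C^*_r(G,\LL)$ as a bounded section of $\LL$. This section determines $b$, and products are given by convolution. Since $(db-bd)(\gamma)=(d(r(\gamma))-d(s(\gamma)))b(\gamma)$, we have
\begin{equation}\label{eq:support}
\Core(C^*_r(G,\LL))=\{b\in C^*_r(G,\LL):b\text{ vanishes outside }\Iso(G)\}.
\end{equation}
The singular ideal is the kernel of the map onto the essential C*-algebra of \cite{KM}. We only need the fact that it intersects $C_0(X)$ trivially.

\begin{corollary}\label{cor:masa}
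Every nonzero ideal of $C^*_r(G,\LL)$ contains a nonzero section that vanishes outside $\Iso(G)$. If $C_0(X)$ is maximal abelian in $C^*_r(G,\LL)$, then:
\begin{enumerate}[\upshape(i)]
\item every nonzero ideal has nonzero intersection with $C_0(X)$;
\item the singular ideal is zero;
\item $C^*_r(G,\LL)$ is simple if and only if $G$ is minimal.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main} and \eqref{eq:support}. If $C_0(X)$ is maximal abelian, then it equals the core, which gives (i) and hence (ii).

For (iii), an ideal intersects $C_0(X)$ in $C_0(O)$ for an open invariant set $O$. If $G$ is minimal and the ideal is nonzero, then $O=X$ by (i), so the ideal contains an approximate unit. Conversely, if $x$ lies in a proper closed invariant set, then $\lambda_x$ is a nonzero representation with nonzero kernel.
\end{proof}

In general the core is not abelian, as one sees when $G$ is a group. When the isotropy is abelian, both features of the abelian core of an ultragraph algebra persist.

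\begin{corollary}\label{cor:abelian}
Let $G$ be an \'etale groupoid with abelian isotropy groups. Then $\Core(C^*_r(G))$ is the unique maximal abelian subalgebra of $C^*_r(G)$ containing $C_0(X)$. A $*$-homomorphism defined on $C^*_r(G)$ is injective if and only if it is injective on this subalgebra.
\end{corollary}

\begin{proof}
By \eqref{eq:support}, the product in the core is convolution over each isotropy group, so the core is abelian. By definition, it contains every abelian subalgebra that contains $C_0(X)$. The last statement is Theorem~\ref{thm:main}.
\end{proof}

\subsection{Ultragraphs and inverse semigroups}

\begin{remark}\label{rem:hausdorff}
Suppose that $G$ is Hausdorff. Let $b\in C^*_r(G,\LL)$ be a nonzero isotropic element, with $H$ and $Z$ as in Definition~\ref{def:core}. The section $b$ is now continuous, so $O=s(\{\gamma:b(\gamma)\ne0\})$ is a nonempty open subset of $X$ contained in $Z$. Choose $d\in C_c(O)$ with $bd\ne0$. Then $bd$ is a limit of sections compactly supported in the open set $H\cap s^{-1}(O)\subseteq\Iso(G)$. Hence $bd\in C^*_r(\Iso(G)^\circ,\LL)$.

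Thus Theorem~\ref{thm:main} contains the uniqueness theorems of \cite{Arm,BNRSW}. For the groupoid of an ultragraph, $C^*_r(\Iso(G)^\circ)$ is the abelian core by \cite[Proposition~6.8]{CGW}, and we recover the equivalence of conditions 1 and 2 in \cite[Theorem~6.11]{CGW}.
\end{remark}

The ultragraph groupoid of \cite{CGW} is built on the tight spectrum of an inverse semigroup. We can now allow any inverse semigroup $S$ with zero. Let $G_{\mathrm{tight}}(S)$ be its tight groupoid \cite{Exel08}, and let $T_e$ be the projection associated with an idempotent $e\in E(S)$. These projections generate the diagonal, so Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:semigroup}
Let $S$ be an inverse semigroup with zero. A $*$-homomorphism defined on $C^*_r(G_{\mathrm{tight}}(S))$ is injective if and only if it is injective on the relative commutant of $\{T_e:e\in E(S)\}$. A representation of the full algebra $C^*(G_{\mathrm{tight}}(S))$ that is faithful on the relative commutant of these projections weakly contains the regular representation.
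\end{corollary}

This applies to the inverse semigroups of self-similar graphs and ultragraphs \cite{EP,LR}, with no pseudo-freeness assumption. The subalgebra used in \cite{Starling} is smaller and has explicit generators, but it gives injectivity only modulo the singular ideal.

\subsection{Two examples}

The first example, a zero-dimensional version of one in \cite{Exel11}, shows that the core cannot be replaced by the algebra of $\Iso(G)^\circ$, even in Corollary~\ref{cor:abelian}.

\begin{example}
Let $Q=\{1,a,b,ab\}$ be the Klein four-group. Let $X$ be the one-point compactification of the discrete $Q$-set
\[Y=(\mathbb{N}\times Q/\langle a\rangle)\sqcup(\mathbb{N}\times Q/\langle b\rangle),\]
and let $G$ be the groupoid of germs of the action. The points of $Y$ have trivial isotropy, and $G_\infty^\infty=Q$. Each nontrivial element of $Q$ moves points arbitrarily close to $\infty$, so $\Iso(G)^\circ=X$.

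Let $v_q$ be the characteristic function of the bisection of germs of $q$. The nonzero projection $p=\frac14(1-v_a)(1-v_b)$ vanishes over $Y$, because at each point of $Y$ the germ of $a$ or of $b$ is trivial. Since $v_qp=\pm p$ and $dp=d(\infty)p$ for $d\in C(X)$, the line $\mathbb{C}p$ is an ideal of $C^*_r(G)$. It intersects $C^*_r(\Iso(G)^\circ)=C(X)$ trivially. On the other hand, $p$ is isotropic, with $H=G$ and $Z=\{\infty\}$.
\end{example}

The second example shows that, for larger completions, the conclusion $I\subseteq\ker\lambda$ cannot be strengthened to $I=0$. Ideals of this kind are studied in \cite{EPZ}.

\begin{example}
Let the free group $\mathbb{F}_2$ act by translation on its profinite completion $X$, and let $B$ be the full crossed product. The action is free, so the map $\EE$ of Lemma~\ref{lem:average} takes values in $C(X)$. As $\EE$ fixes the core, $\Core(B)=C(X)$, and therefore $\ker\lambda\cap\Core(B)=0$. However, the representation of $B$ on $L^2(X)$ given by Haar measure has a nonzero $\mathbb{F}_2$-invariant vector. Since $\mathbb{F}_2$ is not amenable, this representation does not factor through $\lambda$. Hence $\ker\lambda\ne0$.
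\end{example}

\end{document}
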